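\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{conj}{Conjecture}
\newcommand{\dfc}{\operatorname{def}}

\title{Pseudo-triangulations on quasi-polynomial grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orden, Santos, Servatius and Servatius proved that a plane graph is generically rigid exactly when it can be stretched to a pseudo-triangulation. We show that this can always be done on an integer grid of side $n^{O(\log^2 n)}$, and of side $n^{O(\log n)}$ if the graph is minimally rigid. Earlier constructions give exponential bounds.

The proof replaces angle labellings by a one-dimensional structure, a profile. We show that an efficient profile yields a drawing on a small grid, and that every rigid plane graph has one.

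We also show that prescribing the reflex angles can force a grid of side $2^{\Omega(n)}$. Whether a polynomial grid suffices when they are free remains open.
\end{abstract}

\maketitle

\section{Introduction}

Pseudo-triangulations give a geometric description of the planar graphs that are rigid. Haas et al.~\cite{haas} proved that every plane Laman graph can be drawn as a pointed pseudo-triangulation, and asked whether a grid of polynomial size is enough. Orden, Santos, Servatius and Servatius~\cite{osss} extended the drawing theorem to all generically rigid plane graphs. We prove the following quantitative form of their theorem, in which the \emph{$N$-grid} is $\{0,\dots,N\}^2$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following are equivalent for every plane graph $G$ with $n\ge3$ vertices:
\begin{enumerate}
\item $G$ is generically rigid in the plane.
\item $G$ can be stretched, keeping its embedding, to a pseudo-triangulation whose vertices are in general position on the $N$-grid, with $N\le n^{C\log^2 n}$.
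\end{enumerate}
If $G$ is minimally rigid, the pseudo-triangulation is pointed and one can take $N\le n^{C\log n}$.
\end{theorem}

\begin{cor}
Every pseudo-triangulation has the same plane graph as one whose coordinates are integers of $O(\log^3 n)$ bits. For pointed pseudo-triangulations $O(\log^2 n)$ bits suffice.
\end{cor}

The proof in~\cite{osss} first labels the angles as big or small, producing a \emph{combinatorial pseudo-triangulation}. It then stretches the labelled graph with the directed Tutte theorem of~\cite{haas}. Cramer's rule bounds the resulting grid by $2^{O(n)}$, and we know of no earlier subexponential bound, even for Laman graphs. Polynomial grids are known for triangulations~\cite{fpp,schnyder}, and for a different representation of plane Laman graphs, by contacts of L-shapes~\cite{kuv}. Our second result shows that no method which accepts an arbitrary stretchable labelling can beat the exponential bound.

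\begin{theorem}\label{thm:lower}
For every odd $n\ge7$ there is a pointed pseudo-triangulation on $n$ vertices with the following property. If it is redrawn on the $N$-grid with the same plane graph and the same reflex angles, then $N\ge 2^{(n-12)/8}$.
\end{theorem}

Theorem~\ref{thm:main} falls short of the polynomial bound asked for in~\cite{haas}, which we neither prove nor refute.

That (2) implies (1) is a theorem of Orden and Santos~\cite{os}. For the converse we introduce \emph{profiles} in Section~\ref{sec:profiles}, and turn them into grid drawings in Section~\ref{sec:stretch}. Section~\ref{sec:contract} shows that a rigid plane graph can be contracted to a triangle in $O(\log n)$ rounds, in the manner of Kirkpatrick's hierarchy for triangulations~\cite{kirk}. Section~\ref{sec:obtain} builds a profile by undoing the rounds. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

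\section{Rigid graphs and pseudo-triangulations}\label{sec:prelim}

Graphs are simple, and \emph{rigid} means generically rigid in the plane. A graph is \emph{independent} if any $k\ge2$ vertices span at most $2k-3$ edges. It is a \emph{Laman graph} if in addition it has $2n-3$ edges. We use the following standard facts~\cite{gss,laman}.
\begin{itemize}
\item A graph is rigid if and only if it has a spanning Laman subgraph. Every independent subgraph of a rigid graph extends to a spanning Laman subgraph.
\item Rigid graphs with at least three vertices are 2-connected. Adding a vertex of degree two preserves rigidity and the Laman property.
\item If two graphs meet exactly in a triangle, their union is rigid if and only if both are.
\end{itemize}
By Euler's formula, a rigid plane graph has at least $n-1$ faces, counting the outer one, and their sizes satisfy
\begin{equation}\label{eq:euler}
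\sum_f(4-|f|)\ge2.
\end{equation}

A \emph{pseudo-triangle} is a simple polygon with exactly three convex angles. A \emph{pseudo-triangulation} is a non-crossing straight-line graph, on points in general position, that tiles their convex hull by pseudo-triangles. A vertex is \emph{pointed} if one of its angles is reflex.

\begin{lemma}[{\cite[Lemma 1]{osss}}]\label{lem:count}
A connected non-crossing straight-line graph on $n$ points in general position, $k$ of them non-pointed, has at most $2n-3+k$ edges. Equality holds exactly for pseudo-triangulations.
\end{lemma}

We may assume that the outer face of $G$ is a triangle $rst$. Indeed, take an outer edge $ab$. In the outer face, join a new vertex $r$ to $a,b$, then $s$ to $r,a$, then $t$ to $r,s$, so that $rst$ encloses everything. This does not change $|E|-2|V|$. In a pseudo-triangulation of the enlarged graph, deleting $r,s,t$ creates no non-pointed vertex. By Lemma~\ref{lem:count}, what remains is a pseudo-triangulation of $G$.

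The next lemma lets us verify a drawing angle by angle.

\begin{lemma}\label{lem:local}
Map the vertices of a 2-connected plane graph with a triangular outer face to points of the plane. Walk around each bounded face in counterclockwise order. Suppose that in the image all turns have absolute value in $(0,\pi)$, exactly three are left turns, and their signed sum is $2\pi$. Then the drawing is non-crossing, has the given embedding, and all its bounded faces are pseudo-triangles.
\end{lemma}

\begin{proof}
Consider one face. Its right turns add up to less than $\pi$, so the three chains between the left turns are convex arcs, each lying to the left of its chord. Let $\alpha_i,\beta_i\ge0$ be the angles between chain $i$ and its chord at the two ends. Let $\pi-\gamma_i$ be the left turn between chains $i$ and $i+1$. The numbers $\theta_i=\beta_i+\gamma_i+\alpha_{i+1}$ are positive and have sum $\pi$. Hence the chords form a counterclockwise triangle with angles $\theta_i$. Seen from their common end, chains $i$ and $i+1$ lie in sectors separated by the angle $\gamma_i>0$. So the face is drawn as a simple counterclockwise polygon.

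Extend the drawing to a map of the disc that is an orientation-preserving homeomorphism on each face. This map is open on the interior of the disc. The number of preimages of a generic point is the winding number of the outer triangle around it, which is at most one. Hence the map is injective.
\end{proof}

\section{Profiles of plane graphs}\label{sec:profiles}

A pseudo-triangle without vertical edges has exactly one vertical tangent. A profile records only the abscissae of the vertices and the vertex at which each face has this tangent. Let $G$ be a rigid plane graph with outer face $rst$.

\begin{df}
A \emph{profile} of $G$ consists of distinct numbers $x_v\in[0,1]$, with $x_s=0$ and $x_t=1$, and a vertex $p(f)$ on each bounded face $f$, its \emph{pivot}, such that:
\begin{enumerate}
\item[(P1)] each bounded face has vertices to the left and to the right of its pivot;
\item[(P2)] each vertex other than $s,t$ is the pivot of at least one face.
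\end{enumerate}
\end{df}

A \emph{step} goes from the pivot $m$ of a face $f$ to another vertex $v$ of $f$. Let $a$ be the vertex of $f$ farthest from $m$ on the side opposite to $v$. The \emph{efficiency} of the step is
\[
\eta=\frac{|x_a-x_m|}{|x_a-x_v|}<1 .
\]
Any other vertex of $f$ on that side, used in place of $a$, gives a lower bound for $\eta$. A probability distribution on the vertices of $f$ with mean abscissa $x_m$ gives $v$ probability at most $\eta$, and equality holds for the one supported on $\{a,v\}$. The efficiency of a path of steps is the product of their efficiencies.

We speak of a \emph{$(\delta,\mu)$-profile} if any two abscissae differ by at least $\delta$, and every vertex other than $s,t$ is reached from $r$ by a path of efficiency at least $\mu$. In such a profile every step has efficiency at least $\delta$.

Call an angle of a face \emph{sharp} if the two neighbors of its vertex along the face are both to its left or both to its right. The next proof is an index count of the kind used by Gortler, Gotsman and Thurston~\cite{ggt}.

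\begin{lemma}\label{lem:index}
In a profile, each bounded face either has two sharp angles, neither at its pivot, or has four sharp angles, one of them at its pivot.
\end{lemma}

\begin{proof}
Let $c(f)$ count the sharp angles of a face $f$, and let $c(v)$ count the non-sharp angles at a vertex $v$. These numbers are even, and $c(f)\ge2$. There are $2|E|$ angles, so Euler's formula gives
\[
\sum_f(c(f)-2)+\sum_v(c(v)-2)=-4,
\]
where the outer face is included. The terms of $s$ and $t$ already contribute $-4$.

For every other vertex $v$ with $c(v)=0$, choose a face $f$ with pivot $v$. Its angle at $v$ is sharp, and by (P1) it has two further sharp angles, at its leftmost and rightmost vertices. So $c(f)\ge4$, which compensates the term of $v$. The chosen faces are distinct. Hence they all have $c(f)=4$, and all other faces have $c(f)=2$. In the latter, the sharp angles are at the leftmost and rightmost vertices.
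\end{proof}

Theorem~\ref{thm:main} follows from the next two statements, with Lemma~\ref{lem:count} giving pointedness in the Laman case.

\begin{theorem}\label{thm:stretch}
If $G$ has a $(\delta,\mu)$-profile, it can be stretched to a pseudo-triangulation on the $N$-grid with $N=O(n^5\delta^{-7}\mu^{-1})$.
\end{theorem}

\begin{theorem}\label{thm:profile}
Every rigid plane graph with a triangular outer face has a $(\delta,\mu)$-profile with $\delta,\mu\ge n^{-O(\log^2n)}$. If it is a Laman graph, it has one with $\delta,\mu\ge n^{-O(\log n)}$.
\end{theorem}

\section{Profiles can be stretched on a grid}\label{sec:stretch}

We obtain the slopes of the edges from the traffic of a random walk that starts at $r$. Martingales on planar dissections play a related role in the work of Kenyon and Sheffield~\cite{ks}.

\begin{lemma}\label{lem:flow}
Given a $(\delta,\mu)$-profile, there are numbers $\omega(f,v)$, one for each step from $p(f)$ to $v$, such that:
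\begin{enumerate}
\item[(a)] $\sum_v\omega(f,v)(x_v-x_{p(f)})=0$ for each bounded face $f$;
\item[(b)] at each vertex other than $r,s,t$, the incoming and the outgoing steps have the same total $\omega$;
\item[(c)] each $\omega(f,v)$ is at least $\delta\mu/(6n)$, and their sum is at most $\delta^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a step $(f_0,v_0)$. Take a path of efficiency at least $\mu$ from $r$ to $p(f_0)$, without repeated vertices, and append this step. Define a Markov chain that starts at $r$ and stops at $s$ or $t$, as follows. Each vertex $m\ne s,t$ selects a face with pivot $m$, and jumps to one of two vertices of that face, with mean abscissa $x_m$. Along the fixed path we make these choices so that each of its steps is taken with probability equal to its efficiency.

The abscissa is a martingale in $[0,1]$ whose jumps have length at least $\delta$. Each jump raises the expectation of its square by at least $\delta^2$, so the expected number of jumps is at most $\delta^{-2}$. The expected numbers of uses of the steps satisfy (a) and (b), and that of $(f_0,v_0)$ is at least $\delta\mu$. Now average over the at most $6n$ choices of $(f_0,v_0)$.
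\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
For the angles of a bounded face $f$, put
\[
\kappa(f,v)=-\omega(f,v)\quad(v\ne p(f)),\qquad \kappa(f,p(f))=\sum_v\omega(f,v).
\]
Then $\kappa$ sums to zero around each bounded face and, by (b), around each inner vertex. Define $\kappa$ on the three outer angles so that it also sums to zero around $r$, $s$ and $t$. It then sums to zero around the outer face too.

The angles are the edges of the medial graph, and the faces of that graph correspond to the vertices and faces of $G$. Therefore the edges of $G$ can be given slopes $\sigma_e$ with $\sigma_{st}=0$ such that, walking along a face $f$ with $f$ on the left, the slope increases by $\kappa(f,v)$ at $v$. By (c), $|\sigma_e|\le2\delta^{-2}$.

The sum of $\sigma_{vw}(x_w-x_v)$ around a bounded face $f$ equals $-\sum_v\kappa(f,v)x_v$, which vanishes by (a). So there are ordinates $y_v$, with $y_s=0$, that realize all the slopes. All coordinates are at most $M=2n\delta^{-2}$ in absolute value.

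We check the hypothesis of Lemma~\ref{lem:local}. At an angle of a bounded face, let $\Delta\in(-\pi,\pi)$ be the change in $\arctan\sigma$. It is positive at the pivot and negative elsewhere. The signed turn is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & not sharp & sharp\\ \hline
pivot & $\Delta$ (left) & $\Delta-\pi$ (right)\\
other vertex & $\Delta$ (right) & $\Delta+\pi$ (left)
\end{tabular}
\end{center}
The $\Delta$'s sum to zero around the face. In both cases of Lemma~\ref{lem:index} there are thus three left turns, and the total turn is $2\pi$.

It remains to round. If $u,v,w$ are consecutive on a bounded face $f$, the determinant of the two edge vectors at $v$ has absolute value
\[
|x_u-x_v|\,|x_w-x_v|\,|\kappa(f,v)|\ \ge\ A:=\delta^3\mu/(6n).
\]
Changing every coordinate by at most $\varepsilon=A/(25M)$ changes it by at most $16M\varepsilon+8\varepsilon^2<A$. By continuity, such changes preserve the hypothesis of Lemma~\ref{lem:local}.

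In a grid of mesh $\varepsilon/n^2$, each vertex has an $n^2\times n^2$ block of admissible positions. Fewer than $n^2$ lines cannot cover such a block, so the vertices can be placed one by one in general position. After scaling, the grid has side $O(Mn^2/\varepsilon)=O(n^5\delta^{-7}\mu^{-1})$.
\end{proof}

\section{Contracting rigid plane graphs}\label{sec:contract}

Until Lemma~\ref{lem:round} we regard plane graphs as drawn on the sphere. A face is \emph{small} if it is a triangle or a quadrilateral.

Let $vw$ be an edge of a triangular face or a diagonal of a quadrilateral face. To \emph{contract} it, identify $v$ with $w$ along the edge or across the quadrilateral. The one or two triangular faces on the edge, or the quadrilateral, \emph{vanish}: in them we merge each pair of edges $vz,wz$. All other faces \emph{survive}. The pair $vw$ is \emph{contractible} if the result is simple and rigid. A small face is contractible if it has such an edge or diagonal.

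Fekete, Jord\'an and Whiteley~\cite{fjw} proved that plane Laman graphs have contractible triangles. Quadrilateral contractions, and the subgraphs that block them, are studied in~\cite{ckps,cs}, and Lemma~\ref{lem:laman} follows those arguments. What we need in addition is a linear number of contractible faces, in graphs that may be overbraced.

In a Laman graph let $\dfc(X)=2|X|-3-e(X)$, where $e(X)$ is the number of edges spanned by the vertex set $X$. Call $X$ \emph{tight} if $\dfc(X)=0$. A \emph{cross edge} of $X$ and $Y$ joins $X\setminus Y$ to $Y\setminus X$. We have
\begin{equation}\label{eq:sub}
\dfc(X)+\dfc(Y)=\dfc(X\cup Y)+\dfc(X\cap Y)+\#\{\text{cross edges}\}.
\end{equation}
So two tight sets with two common vertices have a tight union and no cross edges.

An edge $vw$ of a triangular face $vwz$ is \emph{free} if no tight set with at least three vertices contains $v,w$ and avoids $z$. In particular, a free edge lies on no second triangular face.

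\begin{lemma}\label{lem:laman}
In a plane Laman graph with at least four vertices, every free edge is contractible, and every quadrilateral face is contractible.
\end{lemma}

\begin{proof}
Both contractions remove one vertex and two edges. So they give a Laman graph unless a loop appears or some vertex set, which must contain the merged vertex, spans too many edges. Let $X\ni v,w$ be the preimage of that loop or set. For a triangle $vwz$, counting edges shows that $X$ is tight, $|X|\ge3$ and $z\notin X$. So the edge is not free.

Suppose that the diagonal $vw$ of a quadrilateral $vawb$ is not contractible. Counting gives $\dfc(X)\le1-|X\cap\{a,b\}|$. We claim that some tight set contains $v$, $w$ and exactly one of $a,b$. This is clear unless $a,b\notin X$. In that case $X$ is connected, since either $X$ is the edge $vw$, or $|X|\ge3$ and $\dfc(X)\le1$. A path from $v$ to $w$ in $X$, closed up through the quadrilateral, separates $a$ from $b$. Let $X_a$ and $X_b$ be obtained from $X$ by adding all vertices on the respective side. By \eqref{eq:sub}, $\dfc(X_a)+\dfc(X_b)=\dfc(X)\le1$. One of these two sets is tight, which proves the claim.

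If neither diagonal were contractible, we would have, up to symmetry, tight sets meeting the quadrilateral in $\{v,a,w\}$ and in $\{a,v,b\}$. They share $v$ and $a$, but $wb$ is a cross edge.
\end{proof}

Call a triangular face of a Laman graph \emph{locked} if it has no free edge.

\begin{lemma}\label{lem:locked}
If a plane Laman graph $L$ with at least four vertices has $k\ge1$ locked triangles, then it has at least $\max\{k,3\}$ unlocked ones.
\end{lemma}

\begin{proof}
Let $f=vwz$ be locked. The \emph{wing} of $f$ at $vw$ is the union $B$ of all tight sets that contain $v,w$ and avoid $z$. It is tight and has at least three vertices. Two wings of $f$ share only one vertex, for otherwise the third edge of $f$ would be a cross edge. A face \emph{lies in} a set if all its vertices do.

Every wing contains a triangular face. Indeed, add to $B$ all vertices that are not in the face of $L[B]$ containing $z$. By \eqref{eq:sub} the result is tight, so it equals $B$. Thus all faces of $L[B]$ but one are faces of $L$, and $L[B]$ has two triangular faces by \eqref{eq:euler}.

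We shall use the following property.
\begin{itemize}
\item[$(*)$] If a tight set $X$ shares two vertices with the wing $B$ of $f$, then $X\subseteq B$ or $f$ lies in $X$.
\end{itemize}
If $z\notin X$, this is the maximality of $B$. If $z\in X$, it holds because $zv$ and $zw$ are not cross edges.

Suppose that a locked triangle $f'$ lies in $B$. At most one wing of $f'$ contains $f$, so by $(*)$ at least two are proper subsets of $B$. By descent, every wing contains an unlocked triangle. The three wings of $f$ therefore give three unlocked triangles.

Call the two smallest wings of each locked triangle \emph{minor}, breaking ties arbitrarily. We prove two claims.

(i) \emph{If a locked $f'$ lies in a minor wing $B$ of $f$, then the minor wings of $f'$ are proper subsets of $B$.} Suppose that a wing $B'$ of $f'$ contains $f$. The vertex of $f'$ missed by $B'$ is in $B$ and not on $f$, so it is in neither of the other two wings of $f$. By $(*)$ applied to $B'$, those two wings are contained in $B'$. One of them is at least as large as $B$, so $|B'|\ge|B|$. The other wings of $f'$ are proper subsets of $B$, so $B'$ is not minor.

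(ii) \emph{If wings $B$ of $f$ and $B'$ of $f'\ne f$ contain a common face, then $f$ lies in $B'$ or $f'$ lies in $B$.} Otherwise $(*)$ gives $B=B'$. Adding to $B$ the third vertex of $f'$ gives a larger tight set, so that vertex is $z$. But $z$ has only two neighbors in $B$, whence $f'=f$.

There are $2k$ minor wings. By (i) and (ii), those containing a given face form a strictly increasing chain. Call a minor wing \emph{occupied} if a locked triangle lies in it. In an occupied wing $B$, choose a locked $f'$ with a minor wing of the largest possible size. Then $B$ is the smallest minor wing containing $f'$. Indeed, a smaller one would belong to a triangle lying in $B$, by (ii), and would be larger than the minor wings of $f'$, by (i).

Hence at most $k$ minor wings are occupied. The remaining ones, at least $k$ in number, have no faces in common by (ii). Each of them contains an unlocked triangle.
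\end{proof}

We pass to arbitrary rigid graphs. If $L$ is a spanning Laman subgraph of $G$, then the triangular faces of $L$ are faces of $G$. A free edge of $L$ is contractible in $G$ unless it lies on a separating triangle of $G$. An \emph{apex} of a quadrilateral face is a vertex adjacent to all four of its vertices.

\begin{lemma}\label{lem:quad}
In a rigid plane graph, a quadrilateral face without an apex is contractible.
\end{lemma}

\begin{proof}
Call a diagonal \emph{spoiled} if its ends are adjacent or have a common neighbor off the quadrilateral. These are the diagonals whose contraction is not simple. If both were spoiled, the two witnessing paths would meet in an apex. So at most one is spoiled. The quadrilateral together with a witnessing path, if there is one, is independent. Extend it to a spanning Laman subgraph. Lemma~\ref{lem:laman} gives a diagonal that is contractible in this subgraph, and it cannot be the spoiled one.
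\end{proof}

\begin{lemma}\label{lem:piece}
Let $P$ be a rigid plane graph with at least four vertices and no separating triangle. Declare at most two triangular faces special. Then $P$ has a contractible pair that is not an edge of a special face.
\end{lemma}

\begin{proof}
If $P$ contains $K_4$, then $P=K_4$, and we contract an edge on no special face. If a quadrilateral has an apex, then $P$ is the square pyramid, and we contract a base edge on no special face. If a quadrilateral has no apex, we use Lemma~\ref{lem:quad}.

Otherwise $P$ has no quadrilaterals, and by \eqref{eq:euler} it has at least three triangular faces. Choose three, including the special ones. Their union is independent. Indeed, a minimal dependent graph has minimum degree at least three, at most four vertices of the union have such a degree, and $K_4$ is excluded. Extend the union to a spanning Laman subgraph. By Lemma~\ref{lem:locked} this subgraph has three unlocked triangles, so one of them is not special. Take a free edge of that one.
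\end{proof}

If $G$ has $q$ separating triangles, cutting along all of them gives $q+1$ rigid \emph{pieces} without separating triangles, arranged in a tree. Declare the $2q$ new faces special. A pair supplied by Lemma~\ref{lem:piece} in a piece is contractible in $G$, since the special faces survive and the other pieces can be glued back along them.

\begin{prop}\label{prop:many}
A rigid plane graph with $n\ge6$ vertices has at least $n/600$ contractible faces.
\end{prop}

\begin{proof}
Let $g$ be their number, and $q$ the number of separating triangles. At least half of the pieces have at most two special faces, so $q\le2g$.

At most $6q$ faces share an edge with a separating triangle. Since $n\ge6$, they include every quadrilateral with an apex. By Lemma~\ref{lem:quad}, the remaining non-contractible small faces are triangles. Let $m$ be their number.

Among these $m$ triangles select a triangular cactus greedily, as in~\cite{cffk}. That is, keep adding a triangle whose vertices lie in three different components of the graph selected so far. Suppose that we stop with $k$ triangles. The nontrivial components have at most $3k$ vertices, so at most $9k$ edges of $G$ have both ends in one component. Each of the $m$ triangles has such an edge, so $m\le18k$.

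The cactus is independent. Extend it to a spanning Laman subgraph, in which its $k$ triangles are necessarily locked. By Lemma~\ref{lem:locked} there are at least $k$ unlocked triangles, and all but $6q$ of them are contractible in $G$. Thus $m\le18(g+6q)$. By \eqref{eq:euler}, at least half of all faces are small. Therefore
\[
(n-1)/2\ \le\ g+m+6q\ \le\ 19g+114q\ \le\ 247g.\qedhere
\]
\end{proof}

After a sequence of contractions, each vertex of the new graph corresponds to a set of original vertices, its \emph{cluster}.

\begin{lemma}\label{lem:round}
Let $G$ be a rigid plane graph with $n\ge4$ vertices and outer face $rst$. Some sequence of at least $n/30000$ contractions, called a \emph{round}, gives a rigid plane graph $G'$ such that:
\begin{enumerate}
\item[(C1)] the outer face survives, and $r,s,t$ lie in different clusters;
\item[(C2)] each cluster is spanned by a tree of pairs, called \emph{links}, and each link has its own vanished face, which contains both ends of the link and a vertex of another cluster, called the \emph{anchor};
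\item[(C3)] each vertex other than $r,s,t$ in a cluster of size at least two lies on a bounded surviving face.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep a set of marked vertices, initially $r,s,t$, and a set of reserved faces, initially the outer one. We contract only contractible pairs that have an unmarked end and make no reserved face vanish.

When contracting $vw$, choose a vanishing face and a third vertex $a$ on it. Take as link two original vertices of this face, one in the cluster of $v$ and one in that of $w$. Take as anchor an original vertex of the face in the cluster of $a$. Mark $a$ and the merged vertex. For each of $v,w$ that is still a single original vertex, reserve a face at it that survives this contraction. There is one, because a vertex on two vanishing triangles has degree at least three. Marked vertices are never merged with each other, so (C1)--(C3) hold throughout.

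A first contraction exists. To find it, apply Lemma~\ref{lem:piece} to a piece with at most one cut face, treating the outer face as special too.

After $k$ contractions, with $1\le k<n/30000$, at most $2k+3$ vertices are marked and at most $2k+1$ faces are reserved. Choose one contractible pair in each contractible face. These pairs form a simple plane graph, and each is chosen at most twice. So at most $6(2k+3)$ faces have chosen two marked vertices. At most $4(2k+1)$ faces have chosen a pair that makes a reserved face vanish. Since $(n-k)/600>20k+22$, Proposition~\ref{prop:many} allows another contraction.
\end{proof}

In particular, $R=O(\log n)$ rounds reduce $G$ to the triangle $rst$.

\section{Obtaining efficient profiles}\label{sec:obtain}

We prove Theorem~\ref{thm:profile} by undoing the rounds one at a time. Throughout this section, $G'$ arises from $G$ by one round.

\subsection{Rigid graphs}

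\begin{lemma}\label{lem:lift}
If $G'$ has a $(\delta,\mu)$-profile, then $G$ has a $(\delta',\mu\delta'/2)$-profile, where $\delta'=\delta/(8n^2)$.
\end{lemma}

\begin{proof}
In $G'$ choose paths of maximum efficiency from the cluster of $r$ to all clusters other than those of $s$ and $t$, in such a way that they form a tree.

For each bounded surviving face, choose as pivot one of its vertices in its pivot cluster. Give each cluster other than those of $s$ and $t$ an \emph{entry}. This is $r$ for the cluster of $r$. For any other cluster it is one of its vertices on the face through which the chosen path arrives. The \emph{core} of the cluster is the smallest subtree of links containing the entry and the pivots just chosen in it. The cores of the two remaining clusters are $\{s\}$ and $\{t\}$.

Direct the links of each core away from the entry, and all other links towards the core. Make the tail of each link the pivot of the link's face. Now every vertex other than $s,t$ is a pivot. Indeed, a vertex outside the core is the tail of a link, and a core vertex that is not the tail of a link is the pivot of a surviving face.

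Order each cluster from left to right so that the tail of each link is to the right of its head exactly when the anchor's cluster is to the right in $G'$. This is possible because the links form a tree. It puts $s$ first and $t$ last in their clusters. Place the vertices in this order, at spacing $\delta'$, within distance $\varepsilon=\delta/(8n)$ of the abscissa of their cluster, keeping $x_s=0$ and $x_t=1$.

Then (P1) holds for the surviving faces and for the faces of links. In any other vanished face, take as pivot a vertex that is neither leftmost nor rightmost. This gives a profile with gaps at least $\delta'$.

The step along a link has efficiency at least $1-\varepsilon/(\delta-2\varepsilon)\ge1-1/(2n)$. A step of $G'$, lifted to its surviving face, keeps at least the fraction
\[
\frac{1-2\varepsilon/\delta}{1+2\varepsilon/\delta}\ \ge\ 1-\frac1{2n}
\]
of its efficiency. Following the chosen paths, and the core links inside clusters, we reach each core vertex other than $s,t$ in fewer than $n$ steps. So these vertices are reached with efficiency at least $\mu/2$.

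By (C3), a vertex outside the cores lies on a bounded surviving face, whose pivot is in a core. One more step, of efficiency at least $\delta'$, reaches it.
\end{proof}

The triangle has a $(1/2,1)$-profile. Applying the lemma $R$ times gives a profile of $G$ with $\delta=\frac12(8n^2)^{-R}$ and $\mu=(\delta/2)^R$. This proves the first part of Theorem~\ref{thm:profile}.

\subsection{Laman graphs}

If $G$ is a Laman graph, no contraction can remove three edges. So all graphs in the sequence are Laman graphs, and every vanished face belongs to a link. We use this to postpone the choice of abscissae until all rounds are undone.

A \emph{routing} is a bijection $v\mapsto f(v)$ from the vertices other than $s,t$ to the bounded faces, with $v$ on $f(v)$, together with a \emph{head} $h(v)\ne v$ on each $f(v)$. We require that following heads always leads to $s$ or $t$. Draw an arc from $v$ to every other vertex of $f(v)$, and call it a \emph{leak} unless it goes to $h(v)$. The routing has \emph{depth} at most $D$ if:
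\begin{enumerate}
\item[(R1)] each vertex other than $s,t$ is reached from $r$ by a directed path with at most $D$ leaks;
\item[(R2)] any two distinct vertices are joined to $s$ and $t$, in some order, by two vertex-disjoint directed paths with at most $D$ leaks in total.
\end{enumerate}
The triangle has a routing of depth $1$.

\begin{lemma}\label{lem:route}
If $G'$ has a routing of depth at most $D$, then $G$ has one of depth at most $D+1$.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be the \emph{roots} of their clusters. In any other cluster $K$, choose as root a vertex on the surviving face $f(K)$. Assign that face to the root, with a head in the cluster $h(K)$. Direct all links towards the roots, and assign to the tail of each link its face and its head. This is a routing.

A directed path of $G'$ lifts to $G$ with the same number of leaks. The lift stays in the same clusters, may start anywhere in the first one, and ends at the root of the last. This gives (R1) for roots, and (R2) for vertices in different clusters. By (C3), every other vertex except $r$ is one arc away from a root other than $s,t$. So (R1) holds.

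Finally let $u,v$ lie in the same cluster $K$, named so that $u$ is not on the path of links from $v$ to the root. Then $u$ is the tail of a link, with anchor $a\notin K$. Lift the two paths given by (R2) for $K$ and the cluster of $a$, starting from $v$ and from $a$. Both avoid $u$. Prefixing the leak $u\to a$ to the second proves (R2).
\end{proof}

So $G$ has a routing of depth $D\le R+1$, and the next lemma completes the proof of Theorem~\ref{thm:profile}.

\begin{lemma}\label{lem:random}
If $G$ has a routing of depth at most $D$, where $D\ge1$, then it has a $(\delta,\mu)$-profile with $\delta,\mu\ge(nD)^{-O(D)}$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(100n)$. Give each head arc weight $1$, and each leak $e$ an independent weight $\lambda_e$, uniform in $[\varepsilon,2\varepsilon]$. There are at most $6n$ leaks, so
\begin{equation}\label{eq:small}
\prod_{v\ne s,t}\Bigl(1+\sum_{e\text{ a leak from }v}\lambda_e\Bigr)\le \exp(0.12)<\tfrac32 .
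\end{equation}
Let $x_v$ be the probability that the random walk with these weights, started at $v$, ends at $t$ rather than at $s$.

A \emph{forest} is a choice of one arc out of each vertex other than $s,t$, with no cycle. Its weight is the product of the weights of its arcs. By the matrix-tree theorem~\cite{chaiken}, $x_v=Z_v/Z$. Here $Z$ is the total weight of all forests, and $Z_v$ is the weight of those in which $v$ leads to $t$. By \eqref{eq:small}, $Z<2$.

Fix $u\ne v$. The polynomial $Q_0=Z_u-Z_v$ has degree at most one in each $\lambda_e$. Let $e_1,\dots,e_k$, with $k\le D$, be the leaks on the two paths of (R2), and put $Q_i=\partial Q_{i-1}/\partial\lambda_{e_i}$. These leaks, with head arcs at all other vertices, form a forest in which $u$ and $v$ lead to different ends. It contributes $\pm1$ to $Q_k$. By \eqref{eq:small}, all other forests together contribute less than $1/2$ in absolute value. So $|Q_k|\ge1/2$ for all values of the weights.

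With the other weights fixed, $Q_{i-1}$ is an affine function of $\lambda_{e_i}$ with slope $Q_i$. Hence
\[
\Pr\bigl(|Q_{i-1}|<\tau\varepsilon|Q_i|\bigr)\le2\tau .
\]
Take $\tau=1/(2n^2D)$. By the union bound over all pairs and all $i$, there are weights for which none of these events occurs. For these weights, $|x_u-x_v|\ge(\tau\varepsilon)^D/4$ for all $u\ne v$.

Each $x_v$ with $v\ne s,t$ is an average, with positive coefficients, of the abscissae of the other vertices of $f(v)$. So making $v$ the pivot of $f(v)$ gives a profile. The efficiency of each step is at least its transition probability. By \eqref{eq:small}, a path as in (R1) without repeated vertices has efficiency at least $\varepsilon^D/2$.
\end{proof}

\section{Pseudo-triangulations with prescribed reflex angles}\label{sec:lower}

In our construction the reflex angles are an outcome of the choice of profile. We now show that they cannot be prescribed. The phenomenon resembles the exponential area requirement of upward drawings~\cite{dtt}.

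\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $n=2k+1$. Start with non-collinear points $v_0,v_1,v_2$, and put
\[
v_{i+2}=3v_i-v_{i-1}-v_{i+1}\qquad(1\le i\le k-1).
\]
The triangles $T_i=v_iv_{i+1}v_{i+2}$ are non-degenerate, and they form a strip without overlaps. To see this, let $h_j$ be the signed distance of $v_j$ from the line $v_iv_{i+1}$, with $h_{i-1}>0$. Running the recurrence backwards gives $h_0\ge\dots\ge h_{i-1}>0$, while $h_{i+2}=-h_{i-1}$. Since $v_i$ is the centroid of $v_{i-1},v_{i+1},v_{i+2}$, the angles of $T_{i-1}$ and $T_i$ at $v_i$ add up to more than $\pi$.

For $0\le i\le k-1$ choose $u_i$ inside $T_i$, very near $v_i$, in a direction from $v_i$ very near that of $v_{i+2}$. Each pentagon
\[
F_i=v_i\,u_i\,v_{i+1}\,u_{i+1}\,v_{i+2}\qquad(0\le i\le k-2)
\]
is then a pseudo-triangle with reflex angles at $u_i$ and $v_{i+1}$. The union of the pentagons is a pointed non-crossing graph on $n$ vertices. Perturb it into general position, and add edges to obtain a pointed pseudo-triangulation, which is always possible~\cite{streinu}. The $F_i$ remain faces, because a diagonal of a pseudo-triangle always destroys a reflex angle.

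Now take any drawing on the $N$-grid with the same plane graph and the same reflex angles, and keep the notation. The only triangulation of $F_i$ is the fan from $v_{i+2}$. So the diagonal $v_{i+1}v_{i+2}$ cuts off a quadrilateral that is reflex at $u_i$, and $u_i$ lies inside $T_i$.

Let $1\le i\le k-2$. The diagonal $v_iv_{i+1}$ splits the reflex angle of $F_{i-1}$ at $v_i$ into two convex angles. They are contained in the angles of $T_{i-1}$ and $T_i$ at $v_i$. Hence
\[
v_i=\alpha v_{i-1}+\beta v_{i+1}+\gamma v_{i+2},\qquad \alpha,\beta,\gamma>0,\quad\alpha+\beta+\gamma=1 .
\]
For the vectors $e_i=(-1)^i(v_{i+1}-v_i)$ this reads
\[
e_{i+1}=a_ie_{i-1}+b_ie_i,\qquad a_i=\alpha/\gamma>0,\quad b_i=1+\beta/\gamma>1 .
\]
Put $D_i=|\det(e_i,e_{i+1})|$ and $q_i=\det(e_i,e_1-e_0)/\det(e_0,e_1)$. Then $D_i=a_iD_{i-1}$. The $q_i$ obey the same recurrence as the $e_i$, with $q_0=q_1=1$, so they are positive. The numbers $W_i=D_i/(q_iq_{i+1}^2)$ satisfy
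\[
\frac{W_i}{W_{i-1}}=\frac{a_iq_{i-1}\,q_i}{(a_iq_{i-1}+b_iq_i)^2}\le\frac14 .
\]
On the $N$-grid we have $1\le D_i\le2N^2$ and $q_i\le4N^2$. Therefore
\[
(4N^2)^{-3}\le W_{k-2}\le4^{2-k}\cdot2N^2,
\]
which gives $N^8\ge2^{2k-11}=2^{n-12}$.
\end{proof}

By Theorem~\ref{thm:main}, the same plane graphs fit on a grid of side $n^{O(\log n)}$ once other reflex angles are allowed. In the proof of that theorem, each of the $O(\log n)$ rounds costs at least a polynomial factor. We know no example in which such losses are forced, and we expect the question of~\cite{haas} to have a positive answer for all rigid graphs.

\begin{conj}
Theorem~\ref{thm:main} holds with $N\le n^{C}$.
\end{conj}

\end{document}
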